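# On the Capacity Loss of the Asymptotic Approach for Frequency Selective MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The input covariance matrix of a frequency selective Rayleigh MIMO channel is often chosen by maximizing a large system approximation of the ergodic mutual information. Dupuy and Loubaton proved that, at a fixed noise level, this choice loses $\mathcal O(1/t)$ of the capacity, where $t$ is the number of transmit antennas. We show that the loss is $\mathcal O(1/t^3)$ and that this order is optimal. The bound allows singular correlation matrices and any number of paths. For well conditioned correlation matrices, we also give a bound valid at every signal to noise ratio. It is attained by square arrays, whose worst loss over all noise levels is of order $1/t$. Finally, we show that the associated iterative waterfilling algorithm may fail to converge.

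**Index Terms:** Ergodic capacity, large random matrices, frequency selective MIMO channels, waterfilling.

## I. Introduction

When the transmitter of a MIMO link knows only the channel statistics, the capacity is achieved by a covariance matrix $Q_*$ that maximizes the ergodic mutual information (EMI) $I(Q)$. For frequency selective channels, $Q_*$ has no closed form. A cheaper design uses the maximizer $\bar Q_*$ of the large system approximation $\bar I(Q)$ of Moustakas and Simon [2]. Its price is the capacity loss
$$\mathcal L=I(Q_*)-I(\bar Q_*).$$

Dupuy and Loubaton [1, Proposition 4] proved that $\mathcal L=\mathcal O(1/t)$. They assume a fixed noise variance $\sigma^2$, a fixed number of paths, and correlation matrices whose eigenvalues stay away from $0$ and $\infty$. The same rate was obtained in [3] for Rician channels, and asymptotic optimality was shown in [4], [5] for multiple access channels. The recent papers [6], [7] extend the approximation itself to more general correlation structures. To our knowledge, $\mathcal O(1/t)$ has remained the best bound on the loss.

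In this paper we determine the order of $\mathcal L$ for a link with $t$ transmit and $r$ receive antennas.

- We prove that $\mathcal L=\mathcal O(t^{-3})$ when $\sigma$ is bounded below. Only a summable power profile and a nonvanishing average gain are needed (Theorem 1).
- Under the assumptions of [1], we prove that for every $\sigma>0$,
$$\mathcal L\le K\Big(\frac1{t^3}+\frac1{t\,(1+t\sigma+|t-r|)^2}\Big),$$
with $K$ independent of $\sigma$ (Theorem 2).
- We give a channel that attains these bounds (Theorem 3).
- We answer in the negative the question, left open in [1], of the convergence of the iterative waterfilling algorithm (Proposition 3).

The proofs in [1], [3] compare the values of $I$ and $\bar I$. We compare their gradients and use the curvature of $\bar I$, a standard principle in perturbation theory [10]. At fixed noise, the gradients are compared with Gaussian tools in the spirit of [1], [8]. At high signal to noise ratio (SNR), the canonical equations become unstable and the Poincaré inequality is too weak. We remove the instability with a trace identity, as is done for matrices with independent entries in the local law of [9], and we control the fluctuations with Meyer's inequality.

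Section II presents the model. Section III compares the gradients, and Section IV deduces the results on the loss. Section V concerns the algorithm. The longer proofs are in the appendices.

## II. Problem statement

### A. General notations

We write $M^*$, $\|M\|$ and $\|M\|_F$ for the adjoint, the spectral norm and the Frobenius norm. A scalar added to or compared with a matrix stands for that multiple of the identity. The $L^p$ norm of a random variable is $\|\cdot\|_p$.

We fix $0<a\le1\le b$ and assume $1/b\le r/t\le b$. The positive constants $K,c,t_0$ may change from line to line. They depend only on $a$, $b$, the parameters named in a statement, and, under (A2) below, on $L$. They never depend on $t$, $r$ or $\sigma$. We write $u\asymp v$ if $cv\le u\le Kv$. Except in Section V, all asymptotic estimates are for $t\ge t_0$.

### B. Channel model

By [1, Section II], a channel with $L$ independent Kronecker paths has the capacity of the flat channel
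$$H=\frac1{\sqrt t}\sum_{l=1}^LC_l^{1/2}W_l\tilde C_l^{1/2},\qquad C_l,\tilde C_l\succeq0,$$
where the $r\times t$ matrices $W_l$ have independent standard complex Gaussian entries. We use two sets of assumptions.

- **(A1)** $\sum_l\|C_l\|\|\tilde C_l\|\le b$ and $\frac1t\mathbb E\operatorname{Tr}HH^*\ge a$. The number of paths is arbitrary.
- **(A2)** $L$ is fixed and $a\preceq C_l,\tilde C_l\preceq b$ for all $l$.

Assumption (A2) is that of [1, Proposition 4]. It implies (A1) with other constants. We set
$$\eta(X)=\frac1t\sum_l\operatorname{Tr}(\tilde C_lX)\,C_l,\qquad\tilde\eta(Y)=\frac1t\sum_l\operatorname{Tr}(C_lY)\,\tilde C_l .$$
Write $H=\sum_\alpha g_\alpha A_\alpha$, where the $g_\alpha$ are the entries of the $W_l$. Then $\eta(X)=\sum A_\alpha XA_\alpha^*$, $\tilde\eta(Y)=\sum A_\alpha^*YA_\alpha$, and
$$\Sigma(Z):=\sum_\alpha A_\alpha\operatorname{Tr}(A_\alpha^*Z)=\frac1t\sum_lC_lZ\tilde C_l,\qquad\sum_\alpha|\operatorname{Tr}A_\alpha^*Z|^2\le\frac Kt\|Z\|_F^2.\tag1$$
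Under (A2) the covariance of $H$ dominates $a^2/t$. Hence $H$ has the law of $H_0+aW/\sqrt t$, with $W$ standard and independent of $H_0$.

### C. Ergodic capacity and its large system approximation

The capacity is the maximum over $\mathcal C_1=\{Q\succeq0:\operatorname{Tr}Q=t\}$ of the concave function
$$I(Q)=\mathbb E\log\det(1+\sigma^{-2}HQH^*).$$
With $R=(\sigma^2+HQH^*)^{-1}$, its gradient is $\nabla I(Q)=\mathbb E[H^*RH]$. For $T\succ0$, define
$$\tilde T=\big(1+Q^{1/2}\tilde\eta(T)Q^{1/2}\big)^{-1},\qquad\Phi(T)=\big(\sigma^2+\eta(Q^{1/2}\tilde TQ^{1/2})\big)^{-1},$$
$$V(Q,T)=\log\det(1+Q\tilde\eta(T))-\log\det(\sigma^2T)+\sigma^2\operatorname{Tr}T-r .$$
The canonical equation is $T=\Phi(T)$, and $\bar I(Q)=V(Q,T)$ at its solution. This is the approximation of [1], [2], whose parameters are $\delta_l=\frac1t\operatorname{Tr}C_lT$ and $\tilde\delta_l=\frac1{\sigma^2t}\operatorname{Tr}\tilde C_lQ^{1/2}\tilde TQ^{1/2}$. At the solution,
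$$t-\operatorname{Tr}\tilde T=r-\sigma^2\operatorname{Tr}T,\tag2$$
because both sides equal $\operatorname{Tr}[\tilde\eta(T)Q^{1/2}\tilde TQ^{1/2}]$.

We let $Q_*$ and $\bar Q_*$ be any maximizers of $I$ and $\bar I$ on $\mathcal C_1$, and we put
$$\nu=\sigma+|1-r/t|.$$

## III. Approximating the gradient of the EMI

### A. The canonical equation

The following convexity argument is familiar from operator scaling [11].

**Lemma 1.** *The canonical equation has a unique solution $T(Q)\succ0$, and $\bar I(Q)=\min_{T\succ0}V(Q,T)$. The function $\bar I$ is concave, and*
$$\nabla\bar I(Q)=(1+DQ)^{-1}D,\qquad D=\tilde\eta(T(Q)).$$

*Proof.* The function $V(Q,\cdot)$ is coercive on the positive definite cone, and its gradient is $\Phi(T)^{-1}-T^{-1}$. Two distinct positive definite matrices lie on a curve $T_s=Me^{sZ}M^*$ with $Z=\operatorname{diag}(z_j)\ne0$ real.

On this curve, $\det(1+Q\tilde\eta(T_s))=\det(1+\sum_je^{sz_j}P_j)$ with $P_j\succeq0$. By the Cauchy–Binet formula, this is a polynomial in the $e^{sz_j}$ with nonnegative coefficients, so it is log-convex in $s$. Moreover, $\log\det T_s$ is affine and $\operatorname{Tr}T_s$ is strictly convex. Thus $V(Q,\cdot)$ has exactly one critical point, its minimizer.

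An infimum of concave functions is concave. The gradient formula follows from the envelope theorem. ∎

### B. The case of a bounded resolvent

**Proposition 1.** *Assume $\sum_l\|C_l\|\|\tilde C_l\|\le b$. Let $Q\succeq0$ satisfy $\|Q\|\le q$ and $\mathbb E\|R\|^8\le m$. Then*
$$\|\nabla I(Q)-\nabla\bar I(Q)\|\le K/t^2 .$$

The proof is in Appendix A. The moment condition holds when $\sigma$ is bounded below. It also holds for sufficiently rectangular matrices, by the next lemma. Its proof uses the random direction argument of [12].

**Lemma 2.** *Let $X=X_0+aW/\sqrt t$ be $r\times n$, with $W$ standard and independent of $X_0$. Let $d=n-r\ge2$. For $1\le p\le\lfloor d/2\rfloor$, the $L^p$ norm of $\|(XX^*)^{-1}\|$ is at most $Ktn/d^2$.*

*Proof.* Let $k=\lfloor d/2\rfloor$ and let $u$ be a unit vector. Then $1/u^*(XX^*)^{-1}u$ is the squared distance from the row $u^*X$ to the span of the $r-1$ other rows, in a basis containing $u$. Given $X_0$ and these rows, it stochastically dominates $a^2/t$ times a Gamma$(d+1)$ variable. Therefore
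$$\mathbb E\big(u^*(XX^*)^{-1}u\big)^k\le\Big(\frac t{a^2}\Big)^k\frac{(d-k)!}{d!}\le\Big(\frac{2t}{a^2d}\Big)^k.$$
For $M\succeq0$ and $u$ uniform on the sphere,
$$\mathbb E_u(u^*Mu)^k\ge\|M\|^k\binom{r+k-1}k^{-1}\ge\Big(\frac{k\|M\|}{en}\Big)^k.$$
Combining the two inequalities proves the lemma. ∎

### C. The high SNR case

We now take $Q=1$ and set $\tilde S=1-H^*RH$.

**Proposition 2.** *Assume (A2), $Q=1$, $r\le t$ and $\sigma\le1$. Put $\epsilon=1/(t\nu)$. There is a constant $K_1$ such that:*

*(i) if $t\nu\ge K_1$, then*
$$\|\mathbb ER-T\|_F\le K\sqrt t\,\epsilon^2/\nu,\qquad\|\mathbb E\tilde S-\tilde T\|_F\le K\sqrt t\,\epsilon^2\nu;$$

*(ii) if $t\nu\le K_1$, then $\sigma^2\mathbb ER$, $\sigma^2T$, $\mathbb E\tilde S$ and $\tilde T$ have spectral norms at most $K/t$.*

Appendix B gives a priori bounds on the resolvents. Appendix C proves the stability of the canonical equation and applies it twice, to random traces and then to their expectations.

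If $c\preceq Q\preceq K$, then $X=HQ^{1/2}$ satisfies (A2) with other constants, and so does $X^*$. Passing to $X^*$ exchanges $(\sigma^2R,\sigma^2T)$ with $(\tilde S,\tilde T)$. For the matrices attached to $X$,
$$\nabla I(Q)-\nabla\bar I(Q)=-Q^{-1/2}(\mathbb E\tilde S-\tilde T)Q^{-1/2}.\tag3$$
Apply Proposition 2 to $X$ if $r\le t$, and to $X^*$ otherwise. Since $\sigma^2/\nu\le\nu$, we obtain for $\sigma\le1$
$$\|\nabla I(Q)-\nabla\bar I(Q)\|_F\le\frac K{\sqrt t\,(1+t\nu)}.\tag4$$

These estimates also strengthen the approximation of the EMI in [1, Theorem 2 and Corollary 1].

**Corollary 1.** *Let $\|Q\|\le q$.*

*(i) If $\sum_l\|C_l\|\|\tilde C_l\|\le b$ and $\sigma\ge\sigma_0$, then $|I(Q)-\bar I(Q)|\le K/t$.*

*(ii) Under (A2), if $Q\succeq1/q$, $\sigma\le1$ and $t\nu$ exceeds a constant, then $|I(Q)-\bar I(Q)|\le K/(t\nu)$.*

*Proof.* For (i), integrate Proposition 1 along the segment from $0$ to $Q$. For (ii), reduce as above to $Q=1$ and $r\le t$. The derivative of $I-\bar I$ in $\sigma^2$ is $\operatorname{Tr}(\mathbb ER-T)=\mathcal O(1/(t\nu^3))$. Integrate it up to $\sigma=1$ and use (i). ∎

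## IV. The capacity loss

### A. From the gradient to the loss

Assume (A1), and let $D=\tilde\eta(T(\bar Q_*))$, with eigenvalues $d_i$. By Lemma 1, the concave function $f(Q)=\log\det(1+QD)$ has the same gradient as $\bar I$ at $\bar Q_*$. Hence $\bar Q_*$ is the waterfilling solution for $D$. In an eigenbasis of $D$, for some $\mu>0$,
$$\bar Q_*=\operatorname{diag}(q_i),\qquad q_i=(1/\mu-1/d_i)_+,\qquad\nabla\bar I(\bar Q_*)=\operatorname{diag}(\min(d_i,\mu)).$$
We have
$$\mu\|\bar Q_*\|\le1,\qquad\frac c{1+\sigma^2}\le\mu\le1,\qquad\sum_i\mu q_i=r-\sigma^2\operatorname{Tr}T.\tag5$$
The first bound is immediate, and it gives $\mu\le1$. The identity is (2).

For the lower bound on $\mu$, note that $\|\eta(\bar Q_*)\|\le b$. Thus $T\succeq(\sigma^2+b)^{-1}$ and $D\succeq\tilde\eta(1)/(\sigma^2+b)$. The matrix $\tilde\eta(1)$ has trace at least $at$ and bounded norm, so at least $ct$ of the $d_i$ exceed $c/(1+\sigma^2)$. One of these indices has $q_i\le1/c$, and $1/\mu\le q_i+1/d_i$.

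**Lemma 3.** *Let $0<16\beta<\theta\le1$. Suppose that $\|\nabla I(Q)-\nabla\bar I(Q)\|_F\le\mu\beta$ for all $Q\in\mathcal C_1$ with $\mu\|Q-\bar Q_*\|_F\le\theta$. Then*
$$\mathcal L\le4\beta^2,\qquad\mu\|Q_*-\bar Q_*\|_F\le16\beta .$$

*Proof.* Take such a $Q$, and set $\Delta=Q-\bar Q_*$, $k_i=\min(d_i,\mu)$ and $Y_{ij}=\sqrt{k_ik_j}\,\Delta_{ij}$. Then $\|Y\|\le1$. Lemma 1 and the inequality $\log(1+y)\le y-y^2/4$ on $(-1,1]$ give
$$\bar I(Q)-\bar I(\bar Q_*)\le f(Q)-f(\bar Q_*)=\log\det(1+Y)\le\operatorname{Tr}Y-\tfrac14\|Y\|_F^2 .$$
Since $\operatorname{Tr}\Delta=0$ and $q_i=0$ whenever $k_i<\mu$, we have $-\operatorname{Tr}Y=\sum_i(\mu-k_i)Q_{ii}$.

Let $J=\{i:k_i<\mu/2\}$. As $\|Q\|\le2/\mu$,
$$\sum_{i\in J}\sum_j|\Delta_{ij}|^2=\sum_{i\in J}(Q^2)_{ii}\le\frac2\mu\sum_{i\in J}Q_{ii}\le-\frac4{\mu^2}\operatorname{Tr}Y .$$
For $i,j\notin J$ we have $|\Delta_{ij}|\le2|Y_{ij}|/\mu$. Therefore $\mu^2\|\Delta\|_F^2\le4\|Y\|_F^2-8\operatorname{Tr}Y$.

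Put $z=\mu\|\Delta\|_F$. We have shown that $\bar I(Q)-\bar I(\bar Q_*)\le-z^2/16$. Integrating the gradient of $I-\bar I$ along the segment gives
$$I(Q)-I(\bar Q_*)\le\beta z-z^2/16 .$$
The right side is negative at $z=\theta$. Since $I$ is concave, $Q_*$ must have $z<\theta$. Both claims follow by taking $Q=Q_*$. ∎

### B. Upper bounds

**Theorem 1.** *Assume (A1) and $\sigma\ge\sigma_0>0$. Then*
$$0\le\mathcal L\le\frac K{t^3},\qquad\|Q_*-\bar Q_*\|_F\le\frac{K(1+\sigma^2)}{t^{3/2}},$$
*where $K$ depends only on $a$, $b$ and $\sigma_0$.*

*Proof.* Let $\mu\|Q-\bar Q_*\|_F\le1$. Replacing $(Q,\sigma^2)$ by $(\mu Q,\mu\sigma^2)$ leaves $I$ and $\bar I$ unchanged and divides their gradients by $\mu$. By (5), $\|\mu Q\|\le2$ and $\mu\sigma^2\ge c$. Proposition 1 therefore gives $\|\nabla I(Q)-\nabla\bar I(Q)\|_F\le K\mu t^{-3/2}$. Apply Lemma 3. ∎

**Theorem 2.** *Assume (A2). For every $\sigma>0$,*
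$$\mathcal L\le K\Big(\frac1{t^3}+\frac1{t(1+t\nu)^2}\Big),$$
*where $K$ depends only on $a$, $b$ and $L$.*

In particular, $\mathcal L=\mathcal O(1/t)$ uniformly in the SNR. If $r/t$ stays away from $1$, then $\mathcal L=\mathcal O(t^{-3})$ uniformly in the SNR.

*Proof.* By Theorem 1 we may assume $\sigma\le\sigma_0$, where $\sigma_0\le1$ is chosen below. Then $\mu\asymp1$. By (A2), every $d_i$ is comparable to $\frac1t\operatorname{Tr}T$.

*Case 1: all $d_i\ge2\mu$.* Then $\frac12\preceq\mu\bar Q_*\preceq1$. Hence (4) holds whenever $\mu\|Q-\bar Q_*\|_F\le\frac14$, and Lemma 3 gives the result.

*Case 2: some $d_i<2\mu$.* Then $\operatorname{Tr}T\le Kt$ and all $d_i\le K\mu$. Thus $\mu q_i\le1-c_1$ for all $i$. Let $n$ be the number of indices with $\mu q_i\ge c_2$. By (5),
$$n(1-c_1)+c_2t\ge r-K\sigma_0^2t .$$
Choosing $c_2$ and $\sigma_0$ small gives $n\ge r+c_3t$.

If $\mu\|Q-\bar Q_*\|_F\le c_2/2$, then $Q\succeq\frac{c_2}2UU^*$ for some $t\times n$ isometry $U$. Lemma 2, applied to $HU$, gives $\mathbb E\|R\|^8\le K$. Proposition 1 and Lemma 3 then give $\mathcal L\le K/t^3$. ∎

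### C. Optimality

**Theorem 3.** *Let $t$ be even, $r\le t$, $L=1$ and $C_1=1$. Let $\tilde C_1$ be diagonal, with $t/2$ entries equal to $1$ and $t/2$ entries equal to $2$. There are absolute constants $K_2,\sigma_1,c>0$ such that*
$$\mathcal L\ge\frac c{t^3\sigma^2}\qquad\text{whenever}\qquad K_2\,\frac{1+t-r}t\le\sigma\le\sigma_1 .$$

The proof is in Appendix D. Together with Theorem 2, it gives $\mathcal L\asymp t^{-3}\sigma^{-2}$ throughout this range.

Taking $r=t$ and $\sigma=\sigma_1$ shows that the exponent $3$ in Theorem 1 is optimal. Rescaling $C_1$ gives the same conclusion at any fixed noise level. Taking the smallest admissible $\sigma$ gives, for this channel,
$$\sup_{\sigma>0}\mathcal L\asymp\frac1{t\,(1+t-r)^2}\qquad(0\le t-r\le ct).$$

**Remark.** The gain condition in (A1) cannot be dropped. Fix one channel from Theorem 3 and pad its correlation matrices with zeros. The two optimization problems are unchanged up to a scaling of $Q$, so the loss stays a positive constant as $t\to\infty$.

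## V. Maximization algorithm

The algorithm of [1, Section IV] starts from $Q_0=1$. It takes for $Q_{k+1}$ the waterfilling solution for $\tilde\eta(T(Q_k))$. It is shown in [1] that the limit is $\bar Q_*$ if the iterates converge.

**Proposition 3.** *Let $r=1$, $t=2$, $L=1$, $C_1=1$, $\tilde C_1=\operatorname{diag}(1,1/9)$ and $\sigma^2=1/600$. The algorithm enters a cycle of length two. From any other starting point, it converges only if an iterate equals $\bar Q_*$ exactly.*

*Proof.* All iterates after the starting point have the form $\operatorname{diag}(1+z,1-z)$. Put $\delta=T/2$ and $w=4/\delta$. The waterfilling step is $z\mapsto\min(1,w)$, and the canonical equation reads
$$F(z,w):=\frac1{75w}+\frac{4(1+z)}{w+4(1+z)}+\frac{4(1-z)}{9w+4(1-z)}=1 .$$
The function $F$ decreases in $w$. We have $F(0,1)>1$, $F(1,\frac13)=1$ and $F(\frac13,1)>1$. Hence $z$ takes the values $0,1,\frac13,1,\frac13,\dots$

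The fixed point solves $\frac1{75z}+\frac8{4+5z}=1$, so $\frac45<z<1$. At this point,
$$|\partial_zF|-|\partial_wF|=\frac{64z-40}{(4+5z)^2}-\frac1{75z^2}>\frac{11}{81}-\frac1{48}>0 .$$
The fixed point is therefore repelling. ∎

Taking Kronecker products with an identity matrix gives the same cycle for $(r,t)=(m,2m)$, for every $m$. Theorems 1–3 concern $\bar Q_*$ itself, which can be computed by any convergent method of concave maximization.

## VI. Conclusion

At a fixed noise level, the asymptotic design loses $\mathcal O(t^{-3})$ of the capacity, and this order cannot be improved. For well conditioned correlation matrices, the loss is $\mathcal O(1/t)$ at every SNR, and square arrays reach this order when the SNR is of order $t^2$. We have not optimized the constants, and we do not claim that Theorem 2 is sharp outside the range of Theorem 3.

## Appendix A. Proof of Proposition 1

Let $G=H^*RH$, $T_0=\mathbb ER$, $G_0=\mathbb EG$ and $D_0=\tilde\eta(T_0)$. Gaussian integration by parts in the leftmost factors of $HQH^*R$ and $H^*RH$ gives
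$$\mathbb E\big[(\sigma^2+\eta(Q-QGQ))R\big]=1,\qquad G_0=\mathbb E\big[\tilde\eta(R)(1-QG)\big].\tag6$$

Let $\varphi$ be a real function of $H$ with $d\varphi=2\operatorname{Re}\operatorname{Tr}(Z^*dH)$, and let $F$ be a matrix function. The Gaussian covariance formula [14] reads
$$\operatorname{Cov}(\varphi,F)=\int_0^1\mathbb E\;dF(H_s)\big[\Sigma(Z(H))\big]\,ds,\qquad H_s=sH+\sqrt{1-s^2}\,H',$$
where $H'$ is an independent copy of $H$.

Take $F,F'\in\{R,G\}$ and $\varphi=\frac1t\operatorname{Tr}BF'$ with $B$ Hermitian, and put $P=(1+\|R\|)^2(1+\|H\|)^3$. Direct differentiation gives $\|Z\|\le KP\|B\|/t$ and $\|dF[Y]\|\le KP\|Y\|$. By (1), $\|\Sigma(Z)\|\le b\|Z\|/t$.

The covariance of $H$ is at most $b/t$. By Jensen's inequality, the moments of $\|H\|$ are thus at most those of $\sqrt{b/t}\,\|W\|$, which are bounded. Hence $\mathbb EP^2\le K$ and $\|\operatorname{Cov}(\varphi,F)\|\le K\|B\|/t^2$. Summing over the paths in (6), we get, in spectral norm,
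$$(\sigma^2+\eta(Q-QG_0Q))T_0=1+\mathcal O(t^{-2}),\qquad G_0=D_0(1-QG_0)+\mathcal O(t^{-2}).$$
Since $\|(1+D_0Q)^{-1}\|\le1+\|D_0\|\|Q\|\le K$, the second relation gives
$$G_0=(1+D_0Q)^{-1}D_0+\mathcal O(t^{-2}).\tag7$$
Inserting (7) in the first gives $\Phi(T_0)^{-1}T_0=1+\mathcal O(t^{-2})$. Thus
$$(1-\varrho)\Phi(T_0)\preceq T_0\preceq(1+\varrho)\Phi(T_0),\qquad\varrho=K/t^2 .$$

We now use monotonicity and scaling, as for standard interference functions [15]. The map $\Phi$ is increasing. Let $m_0=\|Q\|\|D_0\|\le K$ and $h(\lambda)=(1+\lambda m_0)/(1+m_0)$. If $0\preceq Y\preceq m_0$ and $\lambda\ge1$, then $1+\lambda Y\preceq h(\lambda)(1+Y)$. Hence $\Phi(\lambda T_0)\preceq h(\lambda)\Phi(T_0)$. Both inequalities are reversed for $\lambda\le1$.

Let $\lambda$ be the largest eigenvalue of $T_0^{-1}T$. If $\lambda\ge1$, then $T=\Phi(T)\preceq h(\lambda)T_0/(1-\varrho)$. It follows that $\lambda(1-\varrho)\le h(\lambda)$, that is, $\lambda\le1/(1-\varrho(1+m_0))$. In the same way, the smallest eigenvalue is at least $1/(1+\varrho(1+m_0))$. Therefore $\|T-T_0\|\le K/t^2$.

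Finally,
$$(1+DQ)^{-1}D-(1+D_0Q)^{-1}D_0=(1+DQ)^{-1}(D-D_0)(1+QD_0)^{-1}.$$
With (7) and Lemma 1, this proves the proposition. ∎

## Appendix B. A priori bounds at high SNR

In Appendices B and C we work under the assumptions of Proposition 2. Put $\kappa=1-r/t$, $\Lambda=\|R\|$ and $C_0=\tilde C_0=1$. For $0\le l\le L$, let
$$x_l=\tfrac1t\operatorname{Tr}C_lR,\qquad y_l=\tfrac1t\operatorname{Tr}\tilde C_l\tilde S .$$
Then $x_l\asymp x_0$, $y_l\asymp y_0$, and
$$y_0=\kappa+\sigma^2x_0.\tag8$$
Define the residuals
$$\mathcal D=(\sigma^2+\eta(\tilde S))R-1,\qquad\tilde{\mathcal D}=(1+\tilde\eta(R))\tilde S-1 .$$
Let $\partial_\alpha,\bar\partial_\alpha$ be the derivatives in $g_\alpha,\bar g_\alpha$. We have
$$d(RH)=R\,dH\,\tilde S-RH\,dH^*RH,\qquad d\tilde S=-\tilde S\,dH^*RH-H^*R\,dH\,\tilde S .$$
Consequently, for a deterministic matrix $B$,
$$\begin{aligned}\operatorname{Tr}B\mathcal D&=-\textstyle\sum_\alpha(g_\alpha-\bar\partial_\alpha)U_\alpha,&U_\alpha&=\operatorname{Tr}(BA_\alpha H^*R),\\ \operatorname{Tr}B\tilde{\mathcal D}&=-\textstyle\sum_\alpha(\bar g_\alpha-\partial_\alpha)\tilde U_\alpha,&\tilde U_\alpha&=\operatorname{Tr}(BA_\alpha^*RH).\end{aligned}\tag9$$
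In particular $\mathbb E\mathcal D=0$ and $\mathbb E\tilde{\mathcal D}=0$. For a smooth scalar function $F$, integration by parts gives
$$\mathbb E[F\operatorname{Tr}B\mathcal D]=-\mathbb E\textstyle\sum_\alpha U_\alpha\bar\partial_\alpha F,\qquad\mathbb E[F\operatorname{Tr}B\tilde{\mathcal D}]=-\mathbb E\sum_\alpha\tilde U_\alpha\partial_\alpha F.\tag{10}$$
Write $|\cdot|$ for the Euclidean norm over the indices $\alpha$. By (1) and $RHH^*R\preceq R$,
$$|U|^2\le\tfrac Kt\operatorname{Tr}B^*RB,\qquad|\tilde U|^2\le\tfrac Kt\|RHB\|_F^2,\qquad|\nabla x_l|^2\le\frac{K\Lambda^2x_0}{t^2},\qquad|\nabla y_l|^2\le\frac{Kx_0}{t^2}.\tag{11}$$

We write $R_\tau$, $\tilde S_\tau$, $x_0(\tau)$ when $\sigma$ is replaced by $\tau$.

**Lemma 4.** *For each integer $p\ge6$ there is $K_0$ with the following property. If $\max(\kappa,K_0/t)\le\tau\le5$, then*
$$\mathbb E(\tau x_0(\tau))^{k}\le K\qquad\text{for all integers }|k|\le p .$$
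*If in addition $\tau\le4$, then for all unit vectors $u,v$,*
$$\|u^*\tilde S_\tau u\|_2+\|\tau^2v^*R_\tau v\|_2\le K\tau .$$

*Proof.* Work at level $\tau$. Put $\xi=\tau x_0$ and $Z=\tau^2x_0+\sum_{l\ge1}x_ly_l$, so that $\frac1t\operatorname{Tr}\mathcal D=Z-r/t$. By (8) and $\kappa\le\tau$,
$$c\xi^2\le Z\le K(\xi+\xi^2).$$
Use (10) and (11) with $B=1$, $F=\xi^k$ and $\Lambda\le\tau^{-2}$. Negative powers are integrable, since $1/x_0\le K(\tau^2+\|H\|^2)$. We obtain
$$|\mathbb E[\xi^k(Z-r/t)]|\le K|k|(t\tau)^{-2}\,\mathbb E\xi^k .$$
For large $K_0$, it follows that $\mathbb E[\xi^kZ]\asymp\mathbb E\xi^k$ when $|k|\le p$. Thus
$$\mathbb E\xi^{k+2}\le K\mathbb E\xi^k,\qquad\mathbb E\xi^k\le K(\mathbb E\xi^{k+1}+\mathbb E\xi^{k+2}).$$
The first inequality bounds the positive moments. The second then bounds the negative ones by induction.

Next, let $h=Hu$ and $R'=(\tau^2+H(1-uu^*)H^*)^{-1}\succeq R_\tau$. Then $u^*\tilde S_\tau u=(1+h^*R'h)^{-1}$. Condition on $H_0$ and $W(1-uu^*)$, and put $\zeta=a^2s/t$. The Laplace transform of a shifted Gaussian quadratic form gives
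$$\mathbb Ee^{-sh^*R'h}\le\mathbb E\det(1+\zeta R_\tau)^{-1}\le\mathbb E\exp\Big(-a^2s\,x_0\big(\sqrt{\tau^2+\zeta}\big)\Big).$$
For $\tau\le s\le t$ we have $\tau^2+\zeta\le\min(25,2s\tau)$. Using $e^{-z}\le Kz^{-6}$ and the negative moment of order $6$, the right side is at most $K(\tau/s)^3$. Hence
$$\mathbb E(u^*\tilde S_\tau u)^2=\int_0^\infty se^{-s}\,\mathbb Ee^{-sh^*R'h}\,ds\le\tau^2+K\int_\tau^t\frac{\tau^3}{s^2}\,ds+\int_t^\infty se^{-s}\,ds\le K\tau^2 .$$
The same argument applies to $H^*$, because $\operatorname{Tr}(\tau^2+H^*H)^{-1}\ge\operatorname{Tr}R_\tau$. It gives the bound on $\tau^2R_\tau$. ∎

**Lemma 5.** *Fix $p\ge2$. If $t\nu$ exceeds a constant depending on $p$, then*
$$\|\Lambda\|_p\le K/\nu^2,\qquad\|x_0\|_p\le K/\nu,\qquad\|y_0\|_p\le K\nu,$$
$$\|\mathbb ER\|+\|\mathbb EH^*R^2H\|\le K/\nu,\qquad\|\mathbb E\tilde S\|\le K\nu,$$
*and for every deterministic $B$,*
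$$\big\|\tfrac1t\operatorname{Tr}B\mathcal D\big\|_p+\big\|\tfrac1t\operatorname{Tr}B\tilde{\mathcal D}\big\|_p\le K\epsilon\|B\|.\tag{12}$$

*Proof.* If $\sigma\ge\kappa$, then $\Lambda\le4/\nu^2$. Otherwise use Lemma 2 with $d=t\kappa\ge t\nu/2$. In both cases, with $\tau=2\nu$, any prescribed moment of $\chi=1+\tau^2\Lambda$ is bounded. By spectral calculus,
$$R\preceq\chi R_\tau,\qquad\tilde S\preceq\tilde S_\tau,\qquad H^*R^2H\preceq\chi H^*RR_\tau H=\chi\,\frac{\tilde S_\tau-\tilde S}{\tau^2-\sigma^2}\preceq\frac{\chi\tilde S_\tau}{3\nu^2}.$$
All claims except (12) now follow from Lemma 4, (8) and the Cauchy–Schwarz inequality.

Meyer's inequality [13, Proposition 1.5.8] concerns a smooth vector field $U$ with polynomially bounded derivatives on a standard Gaussian space. It states that
$$\Big\|\sum_\alpha(g_\alpha-\partial_\alpha)U_\alpha\Big\|_p\le K_p\big(\||U|\|_p+\||\nabla U|\|_p\big),$$
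with $K_p$ independent of the dimension. Separating real and imaginary parts, it applies to (9).

By (11), $|U|\le K\|B\|\sqrt{x_0}$. The derivatives of $U_\alpha$ are
$$\operatorname{Tr}(BA_\alpha\tilde SA_{\alpha'}^*R)\qquad\text{and}\qquad-\operatorname{Tr}(BA_\alpha H^*RA_{\alpha'}H^*R).$$
Applying (1) in both indices gives
$$|\nabla U|\le\tfrac Kt\|B\|\big(\|R\|_F\|\tilde S\|_F+\|RH\|_F^2\big)\le K\|B\|\big(\sqrt{\Lambda x_0y_0}+x_0\big).$$
The same bounds hold for $\tilde U$. All these quantities have $L^p$ norm at most $K\|B\|/\nu$, which proves (12). ∎

## Appendix C. Stability and proof of Proposition 2

For $x,y\in(0,\infty)^{L+1}$, put
$$T_y=\Big(\sigma^2+\sum_{l\ge1}y_lC_l\Big)^{-1},\qquad\tilde T_x=\Big(1+\sum_{l\ge1}x_l\tilde C_l\Big)^{-1},$$
$$f_l(y)=\tfrac1t\operatorname{Tr}C_lT_y,\qquad\tilde f_l(x)=\tfrac1t\operatorname{Tr}\tilde C_l\tilde T_x .$$
Let $\bar x_l=\frac1t\operatorname{Tr}C_lT$ and $\bar y_l=\frac1t\operatorname{Tr}\tilde C_l\tilde T$. Then $\bar x=f(\bar y)$ and $\bar y=\tilde f(\bar x)$. By (2), this pair satisfies (8).

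**Lemma 6.** *Suppose that $(x,y)$ satisfies (8), and that for $0\le l\le L$,*
$$|x_l/f_l(y)-1|\le\varrho,\qquad|y_l/\tilde f_l(x)-1|\le\varrho,\qquad\varrho\le\tfrac12 .$$
*Then $x_l\asymp1/\nu$, $y_l\asymp\nu$, and $|x_l/\bar x_l-1|+|y_l/\bar y_l-1|\le K\varrho$.*

*Proof.* By (A2), $y_l\asymp y_0$ and $x_l\asymp1/(\sigma^2+y_0)$. Then (8) gives $y_0-\kappa\asymp\sigma^2/(\sigma^2+y_0)$, which forces $y_0\asymp\nu$. This proves the first claim, for $(\bar x,\bar y)$ as well.

Put $u_l=\log(x_l/\bar x_l)$ and $v_l=-\log(y_l/\bar y_l)$. Differentiate $\log f_l$ and $\log\tilde f_l$ along the geometric interpolation between the two pairs. For $0\le l\le L$ we get
$$u_l=\sum_{m\ge1}P_{lm}v_m+\mathcal O(\varrho),\qquad v_l=\sum_{m\ge1}\tilde P_{lm}u_m+\mathcal O(\varrho).$$
Here $P_{lm}$ is the average along the path of $y_m\operatorname{Tr}(C_lT_yC_mT_y)/\operatorname{Tr}(C_lT_y)$, and $\tilde P_{lm}$ is defined likewise. By the first claim, all these coefficients are at least $c$. The row sums are at most $1$, since $\sum_my_mT_yC_mT_y\preceq T_y$, and similarly for $\tilde T_x$.

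Let $M=\max_{l\ge1}\max(|u_l|,|v_l|)$. By symmetry, assume $u_j=M$. The equation for $u_j$ gives $c\sum_{m\ge1}(M-v_m)\le K\varrho$. Thus $v_m\ge M-K\varrho$ for all $m\ge1$. The equation for $v_1$ then gives $u_m\ge M-K\varrho$ for all $m\ge1$.

If $M$ exceeded a large multiple of $\varrho$, both $u_0$ and $v_0$ would be positive. But (8) gives $y_0-\bar y_0=\sigma^2(x_0-\bar x_0)$, so $u_0v_0\le0$. Hence $M\le K\varrho$, and the same bound follows for $u_0$ and $v_0$. ∎

We now prove part (i) of Proposition 2 in three steps.

*1) Fluctuations of the traces.* For the random traces of Appendix B,
$$x_l-f_l(y)=\tfrac1t\operatorname{Tr}C_lT_y\mathcal D .$$
With $s=\sigma^2+\sum_{l\ge1}y_l$, we have $f_l(y)\asymp1/s$ and $T_y=N_\theta^{-1}/s$. Here $N_\theta=\sum_{l=0}^L\theta_lC_l$, and $\theta$ lies in the $L$-dimensional simplex.

For deterministic $\theta$, the matrix $C_lN_\theta^{-1}$ and its derivatives in $\theta$ are bounded. Take $p=L+16$. By (12) and the embedding of $W^{1,p}$ in $L^\infty$ on the simplex,
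$$\Big\|\sup_\theta\big|\tfrac1t\operatorname{Tr}C_lN_\theta^{-1}\mathcal D\big|\Big\|_p\le K\epsilon .$$
The same argument applies to $y_l-\tilde f_l(x)$. So the largest relative residual $\varrho$ in Lemma 6 satisfies $\|\varrho\|_p\le K\epsilon$.

We have $|x_l/\bar x_l-1|\le K\varrho(1+\nu x_0)$. This is Lemma 6 when $\varrho\le\frac12$, and it is trivial otherwise. Likewise $|y_l/\bar y_l-1|\le K\varrho(1+y_0/\nu)$. By Lemma 5,
$$\|x_l-\bar x_l\|_8\le K\epsilon/\nu,\qquad\|y_l-\bar y_l\|_8\le K\epsilon\nu.\tag{13}$$
In particular, $\mathbb Ex_l\asymp1/\nu$ and $\mathbb Ey_l\asymp\nu$ if $K_1$ is large.

*2) Expected resolvents.* Let $T_0=T_{\mathbb Ey}$ and $\Delta=\sum_{l\ge1}(y_l-\mathbb Ey_l)C_l$. Then $R=T_0-T_0\Delta R+T_0\mathcal D$. Substituting this identity into itself and taking expectations gives
$$\mathbb ER-T_0=\mathbb E[(T_0\Delta)^2R]-\mathbb E[T_0\Delta T_0\mathcal D].$$
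Test it against a matrix $B$ with $\|B\|_F=1$. By (13) and Lemma 5, the first term contributes at most
$$\big(\mathbb E\|T_0\Delta\|^4\operatorname{Tr}R\big)^{1/2}\|\mathbb ER\|^{1/2}\le K\sqrt t\,\epsilon^2/\nu .$$
For the second term, use (10) with $F=y_l-\mathbb Ey_l$ and the matrix $BT_0C_lT_0$, whose Frobenius norm is at most $K/\nu^2$. By (11) and Lemma 5,
$$\mathbb E|\nabla y_l|^2\le\frac K{t^2\nu},\qquad\mathbb E|U|^2\le\frac K{t\nu^5}.$$
Its contribution is therefore at most $Kt^{-3/2}\nu^{-3}=K\sqrt t\,\epsilon^2/\nu$.

The same expansion holds for $\tilde S$, with $\tilde T_0=\tilde T_{\mathbb Ex}$, which has norm at most $K\nu$. Its first term contributes at most $K\epsilon^2(t\nu)^{1/2}\nu^{1/2}$. For its second term,
$$\mathbb E|\nabla x_l|^2\le\frac K{t^2\nu^5},\qquad\mathbb E|\tilde U|^2\le\frac{K\nu^4}t\|\mathbb EH^*R^2H\|\le\frac{K\nu^3}t .$$
Altogether,
$$\|\mathbb ER-T_0\|_F\le K\sqrt t\,\epsilon^2/\nu,\qquad\|\mathbb E\tilde S-\tilde T_0\|_F\le K\sqrt t\,\epsilon^2\nu.\tag{14}$$

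*3) Second use of stability.* The pair $(\mathbb Ex,\mathbb Ey)$ satisfies (8). Taking traces in (14) shows that it satisfies the other hypotheses of Lemma 6 with $\varrho=K\epsilon^2$. Hence $\|T_0-T\|\le K\epsilon^2/\nu$ and $\|\tilde T_0-\tilde T\|\le K\epsilon^2\nu$. With (14), this proves (i).

For part (ii), take $\tau=K_1/t\ge\nu$. Then $\sigma^2R\preceq\tau^2R_\tau$ and $\tilde S\preceq\tilde S_\tau$, so Lemma 4 bounds the two expectations. Lemma 6 gives $\|\sigma^2T\|+\|\tilde T\|\le K\nu$. ∎

## Appendix D. Proof of Theorem 3

We take $K_2$ large and $\sigma_1$ small. Then $\nu\asymp\sigma$, and $\sigma$, $\epsilon$ and $\kappa/\sigma$ are as small as we wish. Case 2 in the proof of Theorem 2 requires $\kappa\ge c_3$, so Case 1 holds.

Thus $\nabla\bar I(\bar Q_*)=\mu$, and $\bar Q_*$ takes two values $q_1,q_2$ on the two blocks. We apply Appendices B and C to
$$X=H\bar Q_*^{1/2}=t^{-1/2}W\Omega^{-1/2},$$
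where $\Omega$ has block values $\omega_1=1/q_1$ and $\omega_2=1/(2q_2)$. Write $x=x_0=x_1$. Since $\bar x\asymp1/\sigma$, the waterfilling formula gives $q_i=1+\mathcal O(\sigma)$.

*1) A lower bound on a variance.* At level $\tau=k\sigma$, with $k=1,2,3$, the canonical equation for $X$ reads
$$\kappa+\tau^2\bar x=\frac12\sum_i\frac{\omega_i}{\omega_i+\bar x}.$$
Hence $\tau^2\bar x^2=\frac34+\mathcal O(\sigma+\kappa/\sigma)$. By Proposition 2,
$$\mathbb E\operatorname{Tr}\tau^2R_\tau=t\tau\Big(\tfrac{\sqrt3}2+\mathcal O(\sigma+\kappa/\sigma+\epsilon^2)\Big).$$
For $z\ge0$,
$$-\frac5{1+z}+\frac{8\cdot4}{4+z}-\frac{3\cdot9}{9+z}=\frac{120z}{(1+z)(4+z)(9+z)}\le\frac{120z}{(1+z)^3}.$$
Apply this to the eigenvalues of $XX^*/\sigma^2$. Since $-5+8\cdot2-3\cdot3=2>0$, we get $\mathbb E\operatorname{Tr}XX^*R^3\ge ct/\sigma^3$. By (10) and (1),
$$\mathbb E\big[x\cdot\tfrac1t\operatorname{Tr}\mathcal D\big]=t^{-3}\,\mathbb E\operatorname{Tr}(\Omega^{-1}X^*R^3X)\ge c\,\epsilon^2/\sigma .$$
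By (12) and $\mathbb E\mathcal D=0$, the left side is at most $K\epsilon\sqrt{\operatorname{Var}x}$. Therefore
$$\sigma^2\operatorname{Var}x\ge c\,\epsilon^2.\tag{15}$$

*2) The bias.* Put
$$\Gamma=\Omega^{-1/2}\tilde S\,\Omega^{-1/2}=\big(\Omega+W^*W/(t\sigma^2)\big)^{-1}.$$
Let $\gamma_i$ be the average of its diagonal entries in block $i$. Set $\bar\gamma_i=1/(\omega_i+\bar x)$ and $u_i=\mathbb E\gamma_i-\bar\gamma_i$. Proposition 2 gives $u_i=\mathcal O(\sigma\epsilon^2)$. Moreover,
$$y_0=\tfrac12(\omega_1\gamma_1+\omega_2\gamma_2),\qquad y_1=\tfrac12(\gamma_1+\gamma_2),$$
and $\omega_1-\omega_2\ge c$. So (13) gives $\operatorname{Var}\gamma_i\le K\sigma^2\epsilon^2$.

The identity $\mathbb E\tilde{\mathcal D}=0$ gives $\mathbb E[(\omega_i+x)\gamma_i]=1=(\omega_i+\bar x)\bar\gamma_i$. Multiply by $\omega_i/2$, sum over $i$, and use (8):
$$\tfrac12\sum_i\omega_i^2u_i+\sigma^2\operatorname{Var}x+(\mathbb Ex-\bar x)\big(\kappa+\sigma^2(\mathbb Ex+\bar x)\big)=0 .$$
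By (8), $\sigma^2(\mathbb Ex-\bar x)=\frac12\sum_i\omega_iu_i$. Hence $\sigma^2\operatorname{Var}x\le K(|u_1|+|u_2|)/\sigma$, and (15) gives
$$|u_1|+|u_2|\ge c\,\sigma\epsilon^2 .$$

The law of $W^*W$ is unitarily invariant, so conjugating $\Omega$ by a unitary matrix conjugates $\mathbb E\Gamma$. Differentiating gives $[B,\mathbb E\Gamma]=-\mathbb E(\Gamma[B,\Omega]\Gamma)$ for skew-Hermitian $B$, and hence for all $B$ by linearity. Take $B=e_je_k^*$, with $j$ in the first block and $k$ in the second. Reading the entry $(j,k)$ and averaging over $j$ and $k$, we find
$$\mathbb E\gamma_2-\mathbb E\gamma_1=(\omega_1-\omega_2)\,\mathbb E[\gamma_1\gamma_2].$$
The $\bar\gamma_i$ satisfy the same identity. Thus $u_2-u_1=\mathcal O(\sigma^2\epsilon^2)$, and so $|u_1|\asymp\sigma\epsilon^2$.

*3) The loss.* Let $Z$ equal $1$ on the first block and $-1$ on the second, and let $\psi(z)=I(\bar Q_*+zZ)$. Since $\operatorname{Tr}Z=0$ and $\nabla\bar I(\bar Q_*)=\mu$, formula (3) gives
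$$\psi'(0)=-\frac t2\Big(\frac{\omega_1u_1}{q_1}-\frac{\omega_2u_2}{q_2}\Big)=-\frac t4u_1+\mathcal O(t\sigma^2\epsilon^2).$$
Hence $|\psi'(0)|\asymp t\sigma\epsilon^2$.

For $|z|\le\frac12$, the matrix $Q=\bar Q_*+zZ$ lies in $\mathcal C_1$, and $G=H^*RH\preceq Q^{-1}\preceq K$. Thus $\psi''(z)=-\mathbb E\operatorname{Tr}(GZGZ)\ge-Kt$. Taking $z=\psi'(0)/(Kt)$, which is small, we conclude that
$$\mathcal L\ge\frac{\psi'(0)^2}{2Kt}\ge c\,t\sigma^2\epsilon^4\ge\frac c{t^3\sigma^2}.\qquad∎$$

## References

[1] F. Dupuy and P. Loubaton, "On the capacity achieving covariance matrix for frequency selective MIMO channels using the asymptotic approach," arXiv:1007.0875.

[2] A. L. Moustakas and S. H. Simon, "On the outage capacity of correlated multiple-path MIMO channels," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[3] J. Dumont, W. Hachem, S. Lasaulce, P. Loubaton and J. Najim, "On the capacity achieving covariance matrix for Rician MIMO channels: an asymptotic approach," arXiv:0710.4051.

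[4] R. Couillet, M. Debbah and J. W. Silverstein, "A deterministic equivalent for the analysis of correlated MIMO multiple access channels," arXiv:0906.3667.

[5] J. Zhang, C.-K. Wen, S. Jin, X. Gao and K.-K. Wong, "On capacity of large-scale MIMO multiple access channels with distributed sets of correlated antennas," arXiv:1209.5513.

[6] Z. Zhuang, A. Tang, X. Zhang, D. Xu and S. Song, "A unified framework for characterizing general MIMO channels," arXiv:2610.08932.

[7] B. Deitmar, "Spectral approximation for the separable covariance mixture model," arXiv:2604.18181.

[8] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[9] J. Alt, L. Erdős and T. Krüger, "Local law for random Gram matrices," arXiv:1606.07353.

[10] J. F. Bonnans and A. Shapiro, *Perturbation Analysis of Optimization Problems*. Springer, 2000.

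[11] Z. Allen-Zhu, A. Garg, Y. Li, R. Oliveira and A. Wigderson, "Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing," in *Proc. STOC*, 2018.

[12] A. Sankar, D. A. Spielman and S.-H. Teng, "Smoothed analysis of the condition numbers and growth factors of matrices," *SIAM J. Matrix Anal. Appl.*, vol. 28, 2006.

[13] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.

[14] C. Houdré, V. Pérez-Abreu and D. Surgailis, "Interpolation, correlation identities, and inequalities for infinitely divisible variables," *J. Fourier Anal. Appl.*, vol. 4, 1998.

[15] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, 1995.
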